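# Dual Bases in Hecke Algebras and a Question of Jones

Claude

*Autonomous unpublished manuscript*

## Abstract

Jones asked whether every Temperley–Lieb diagram occurs in every element of the basis dual to the diagrams under the Markov trace. Brannan and Collins proved that it does, on $n$ strands, for real loop values $|d|>2\cos\frac{\pi}{n+1}$. We settle this question for the centralizer algebras of $\mathcal U_q(\mathfrak{sl}(N,\mathbb C))$, for every $N$, with the Kazhdan–Lusztig basis in place of diagrams. We give a formula for all the coefficients. None of them vanishes for real $|d|>2\cos\frac{\pi}{n+N-1}$, and each has a pole at the end of this range. The main step is a theorem on the Kazhdan–Lusztig structure constants of the symmetric group. A nonzero structure constant $h_{x,y,z}$ has no real zero with $|d|>2\cos\frac{\pi}{k}$ if $z$ has no decreasing subsequence longer than $k$.

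# Chapter 1. Introduction

The Temperley–Lieb algebra and its Markov trace underlie Jones's work on subfactors and link polynomials [J1], [J2]. This algebra is the centralizer of $\mathcal U_q(\mathfrak{sl}(2,\mathbb C))$ on a tensor power of the vector representation. For $\mathcal U_q(\mathfrak{sl}(N,\mathbb C))$ the centralizer is a quotient of the Hecke algebra of the symmetric group [Ji], and it also has a Markov trace [J2], [W2]. The Kazhdan–Lusztig basis descends to each of these quotients. For $N=2$ it is the diagram basis [FG].

The Markov trace defines a dual basis. The element dual to the identity is a multiple of the Jones–Wenzl projector [J1], [W1], whose analogues in higher rank are called *clasps* [Ku]. Jones asked whether every diagram has a nonzero coefficient in this projector, and more generally in each dual basis element; see [BC, Question 2]. Ocneanu announced a formula for the projector [Oc]. Recursions were found by Frenkel and Khovanov [FK] and Morrison [Mo], and by Kim in rank two [Ki]. Brannan and Collins answered Jones's question for $N=2$ by counting paths in a graph built from non-crossing pairings [BC]. Later Baine expressed the projector by Kazhdan–Lusztig polynomials, in the full Hecke algebra [Ba]. For $N\ge3$ we know of no earlier answer for the other dual basis elements.

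The difficulty lies in loop values $d=v+v^{-1}$ below $2$, which include the values $2\cos(\pi/\ell)$ coming from roots of unity. The structure constants of the Kazhdan–Lusztig basis have nonnegative coefficients in $v$, but this controls their sign only for $d\ge2$. Their unimodality [EW] extends this to $d>2\cos\frac{\pi}{a+1}$, where $a$ is their degree in $d$, and $a$ can be as large as $n(n-1)/2$.

In Chapter 2 we replace $a+1$ by the length of a longest decreasing subsequence, which is at most $n$. In Chapter 3 we compute the dual basis and answer Jones's question for every $N$. In Chapter 4 we extend the answer to products of symmetric powers, and we show that it fails when an exterior power is allowed.

For $N=3$ one could also ask the question for Kuperberg's non-elliptic webs. They differ in general from the dual canonical basis [KK], and we make no claim about them.

## 1.1 Preliminaries

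We work over $\mathbb Q(v)$ and put

$$[j]=\frac{v^j-v^{-j}}{v-v^{-1}},\qquad [j]!=[1][2]\cdots[j],\qquad d=[2],\qquad t_j=2\cos\frac{\pi}{j}.$$

For $j\ge2$, the quantum integer $[j]$ is a monic polynomial in $d$. Its zeros are simple and lie in $[-t_j,t_j]$, and $t_j$ is one of them.

The Hecke algebra $\mathcal H_n$ has the standard basis $T_x$, $x\in S_n$, with $(T_s-v^{-1})(T_s+v)=0$ for each simple reflection $s$. We write $\ell$ for the length and $w_0$ for the longest element. The Kazhdan–Lusztig basis, normalized as in [So], is

$$b_x=\sum_{y\le x}p_{y,x}T_y,\qquad p_{x,x}=1,\qquad p_{y,x}\in v\mathbb Z[v]\quad(y<x).$$

It is fixed by the bar involution $v\mapsto v^{-1}$, $T_s\mapsto T_s^{-1}$. In particular $b_s=T_s+v$, and we abbreviate $b_{s_i}$ to $b_i$. The structure constants are def ined by

$$b_xb_y=\sum_z h_{x,y,z}\,b_z .$$

The linear anti-automorphism $T_x^*=T_{x^{-1}}$ satisfies $b_x^*=b_{x^{-1}}$. It commutes with the linear automorphism given by $T_s^\dagger=-T_s^{-1}$.

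Let $P(x)$ and $Q(x)$ be the Robinson–Schensted tableaux of $x$. Their common shape is the *shape* of $x$. Its number of rows, denoted $r(x)$, is the length of a longest decreasing subsequence of $x$. For a partition $\lambda$, let $\lambda'$ be its transpose. Let $c(\square)$ be the content of a box, that is, its column minus its row. Put

$$a(\lambda)=\sum_i(i-1)\lambda_i,\qquad c(\lambda)=\sum_{\square\in\lambda}c(\square),\qquad H_\lambda=\prod_{\square\in\lambda}[\operatorname{hook}(\square)].$$

We use three standard theorems.

**Theorem 1.1** ([KL1], [KL2], [L2], [Ge]).

i) Each $h_{x,y,z}$ lies in $\mathbb N[v,v^{-1}]$. It is a polynomial in $d$, even or odd according to the parity of $\ell(x)+\ell(y)+\ell(z)$. If $sy<y$, then $b_sb_y=d\,b_y$. If $sy>y$, then the $h_{s,y,z}$ are nonnegative integers, and they vanish unless $sz<z$.

ii) We have $\sum_y(-1)^{\ell(x)+\ell(y)}p_{yw_0,xw_0}\,p_{y,z}=\delta_{xz}$.

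iii) Let $\Gamma$ be the set of permutations with a given tableau $Q$ of shape $\lambda$. Letting $b_x$ act by the matrix $(h_{x,u,u'})_{u',u\in\Gamma}$ defines an irreducible module $E_\lambda$. These modules give all the irreducible modules of the split semisimple algebra $\mathcal H_n$. The $b_x$ with $r(x)>k$ span the sum of the blocks whose partitions have more than $k$ rows.

iv) Index $\Gamma$ by the tableaux $P$. The matrix of $v^{a(\lambda)}b_x$ on $E_\lambda$ has entries in $\mathbb Z[v]$. At $v=0$ it is the matrix unit in position $(P(x),Q(x))$ if $x$ has shape $\lambda$, and it is zero otherwise.

With this labelling, $b_s$ acts by $0$ on $E_{(n)}$ and by $d$ on $E_{(1^n)}$. Let $\chi_\lambda$ be the character of $E_\lambda$, and let $\epsilon_\lambda$ be its central idempotent. Let $\tau(h)$ be the coefficient of $1$ in the standard basis expansion of $h$.

**Theorem 1.2** ([GP]). We have $\tau(T_x^*T_y)=\delta_{xy}$ and

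$$\tau=\sum_{\lambda\vdash n}\frac{\chi_\lambda}{v^{c(\lambda)}H_\lambda}.$$

The central element $T_{w_0}^2$ acts on $E_\lambda$ by $v^{2c(\lambda)}$. Also $\epsilon_\lambda^*=\epsilon_\lambda$ and $\chi_\lambda(h^\dagger)=\chi_{\lambda'}(h)$.

Let $V$ have basis $e_1,\dots,e_k$. For a word $I=i_1\cdots i_m$ write $e_I=e_{i_1}\otimes\cdots\otimes e_{i_m}$. The algebra $\mathcal H_m$ acts on $V^{\otimes m}$ by

$$b_pe_I=\begin{cases}e_{s_pI}+v\,e_I,& i_p<i_{p+1},\\ e_{s_pI}+v^{-1}e_I,& i_p>i_{p+1},\\ 0,& i_p=i_{p+1}.\end{cases}$$

After changing the signs of some $e_I$, this is the action of [Ji], in which $b_p/d$ projects two adjacent factors onto the quantum exterior square.

Let $(\ ,\ )$ be the bilinear form for which the $e_I$ are orthonormal. The adjoint of $h\in\mathcal H_m$ is $h^*$. Let $\mathcal L$ be the $\mathbb Z[v]$-span of the $e_I$, and write $u\equiv u'$ if $u-u'\in v\mathcal L$.

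Each weight space of $V^{\otimes m}$ is generated by its weakly increasing word, and is induced from the sign representation of a Young subgroup. Applying the $b_x$ to these generators and discarding zeros gives the *canonical basis* $\mathcal B$.

**Theorem 1.3** ([De], [So]; part iii is Young's rule).

i) The set $\mathcal B$ is a $\mathbb Z[v]$-basis $\{\beta_I\}$ of $\mathcal L$, with $\beta_I\equiv e_I$. It is fixed by a bar involution of $V^{\otimes m}$ compatible with that of $\mathcal H_m$.

ii) On each weight space, the matrix of $b_x$ in $\mathcal B$ is a principal submatrix of $(h_{x,y,z})_{z,y}$.

iii) For $Y=\operatorname{diag}(y_1,\dots,y_k)$ and $h\in\mathcal H_m$,

$$\operatorname{trace}(Y^{\otimes m}h)=\sum_{\lambda\vdash m} s_\lambda(y_1,\dots,y_k)\,\chi_\lambda(h),$$

where $s_\lambda$ is the Schur polynomial.

# Chapter 2. Positive Expansions for Kazhdan–Lusztig Structure Constants

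## 2.1 Introduction

Fix $k\ge2$. Let $\mathcal P_k$ be the set of rational functions of $d$ with an expansion

$$\sum_{r\ge0}m_rd^{-r},\qquad m_r\in\mathbb N,$$

that converges for $|d|>t_k$. This set is closed under sums and products. A nonzero element of $\mathcal P_k$ is strictly positive for real $d>t_k$.

**Theorem 2.1.** Let $x,y,z\in S_n$ with $r(z)\le k$. Then

$$h_{x,y,z}\in[k]^n\,\mathcal P_k .$$

In particular, $h_{x,y,z}$ is either identically zero or strictly positive for every real $d>t_k$.

By Theorem 1.1(i), a nonzero $h_{x,y,z}$ then has no zero with $d<-t_k$ either. The bound cannot be lowered, since $h_{w,w,w}=[k]!$ for the longest element $w$ of $S_k\subset S_n$.

In Section 2.2 we treat multiplication by one antisymmetrizer on $k$ strands. In Sections 2.3 and 2.4 we bend $b_x$ and $b_y$ into canonical basis vectors and place them side by side. In Section 2.5 we recover their product using antisymmetrizers alone.

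## 2.2 Expansion of an Antisymmetrizer

Let $0\le j\le m-k$ and $J=\{s_{j+1},\dots,s_{j+k-1}\}$. Let $W_J\subset S_m$ be the subgroup generated by $J$, with longest element $w_J$. Put

$$\pi_j=\frac{b_{w_J}}{[k]!},\qquad\text{where}\qquad b_{w_J}=\sum_{y\in W_J}v^{\ell(w_J)-\ell(y)}T_y .$$

Then $\pi_jb_s=b_s\pi_j=d\,\pi_j$ for $s\in J$. Moreover $\pi_j$ fixes every vector $u$ such that $b_su=du$ for all $s\in J$.

Call $y\in S_m$ *terminal* if $sy<y$ for all $s\in J$. For every other $y$, choose $s(y)\in J$ with $s(y)y>y$, and draw $h_{s(y),y,y'}$ arrows from $y$ to each $y'$. No arrow leaves a terminal element. Consider the expansion

$$\pi_jb_y=\sum_z a_{y,z}\,b_z. \tag{2.1}$$

We find linear equations for the $a_{y,z}$ by attaching one generator, as is done for single clasp expansions in [Ki]. We solve them by counting paths, as in [BC].

**Proposition 2.2.** If $z$ is not terminal, then $a_{y,z}=0$. If $z$ is terminal, then

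$$a_{y,z}=\sum_{r\ge0}\#\{\text{paths of length } r \text{ from } y \text{ to } z\}\;d^{-r},$$

and this function lies in $\mathcal P_k$.

**Proof.** For terminal $y$ we have $a_{y,z}=\delta_{yz}$. For any other $y$, multiply $d\,\pi_j=\pi_jb_{s(y)}$ on the right by $b_y$. This gives

$$a_{y,z}=d^{-1}\sum_{y'}h_{s(y),y,y'}\,a_{y',z}.$$

The $h_{s(y),y,y'}$ are integers. Hence these equations have a unique solution in $\mathbb Q((d^{-1}))$, and iteration shows that it is the stated one.

On the other hand, $a_{y,z}=h_{w_J,y,z}/[k]!$ is a rational function of $d$ whose finite poles lie in $[-t_k,t_k]$. Its expansion at infinity therefore converges for $|d|>t_k$. $\square$

For the rest of this chapter $\dim V=k$. Let $\mathcal B_j$ be the set of elements of $\mathcal B$ fixed by $\pi_j$. Theorem 1.3(ii) gives the following.

**Corollary 2.3.** For $\beta\in\mathcal B$, the vector $\pi_j\beta$ is a combination of elements of $\mathcal B_j$ with coefficients in $\mathcal P_k$.

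## 2.3 Cups and Caps

We use the cups and caps of the positive state model of [MOY], written in $V^{\otimes k}$. For a word $I$, let $\operatorname{inv}(I)$ count the pairs $p<q$ with $i_p>i_q$, and let $\operatorname{co}(I)$ count those with $i_p<i_q$. Define

$$D=\sum_Iv^{\operatorname{co}(I)}e_I\in V^{\otimes k},\qquad f_i=\sum_Iv^{\operatorname{co}(I)}e_I\in V^{\otimes(k-1)}.$$

The first sum runs over the orderings of $\{1,\dots,k\}$, and the second over the orderings of $\{1,\dots,k\}\setminus\{i\}$. In each sum the decreasing word has coefficient $1$, and all other coefficients are divisible by $v$. Separating the first or the last letter gives

$$D=\sum_iv^{k-i}\,e_i\otimes f_i=\sum_iv^{i-1}f_i\otimes e_i. \tag{2.2}$$

Put $A_j=[k]\pi_j$. Let $\iota_j:V^{\otimes(m-k)}\to V^{\otimes m}$ insert $D$ after the first $j$ factors.

**Lemma 2.4.** The maps $\pi_j$ and $\iota_j$ have the same image. On $V^{\otimes k}$,

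$$A_0(f_i\otimes e_l)=\delta_{il}\,v^{i-k}D,\qquad A_0(e_l\otimes f_i)=\delta_{il}\,v^{1-i}D. \tag{2.3}$$

Whenever the indices are in range, $A_{j\pm1}\iota_j=\iota_{j\pm1}$.

**Proof.** On $V^{\otimes k}$, the element $b_{w_0}$ sends the word $12\cdots k$ to $D$. It kills a weakly increasing word with a repeated letter, because some $b_s$ does. Also $b_{w_0}T_s=v^{-1}b_{w_0}$. Hence $b_{w_0}e_I=v^{-\operatorname{inv}(I)}D$ if the letters of $I$ are distinct, and $b_{w_0}e_I=0$ otherwise. This proves the first statement.

Summing $v^{\operatorname{co}(I)-\operatorname{inv}(I)}$ over the orderings of $k-1$ distinct letters gives $[k-1]!$. Placing $i$ last adds $k-i$ inversions, and placing it first adds $i-1$. Since $A_0=b_{w_0}/[k-1]!$, we obtain (2.3).

By (2.2) and (2.3), on $V^{\otimes(k+1)}$ we have

$$A_1(D\otimes e_l)=e_l\otimes D,\qquad A_0(e_l\otimes D)=D\otimes e_l .$$

This is the last statement. $\square$

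## 2.4 Canonical Vectors

The lemmas of this section are instances of the principle that canonical invariants behave well under bending and tensor product; see [L1, Chapters 27–28] and [KK]. We prove the forms we need. The first lemma is the usual criterion of Kashiwara and Lusztig.

**Lemma 2.5.** Let $u$ be a bar-invariant vector whose coordinates in the basis $e_I$ lie in $\mathbb Z[v,v^{-1}]$.

1) If $u\equiv e_I$, then $u=\beta_I$.

2) If $(u,u)\in1+v\mathbb Z[v]$, then $u\in\pm\mathcal B$.

**Proof.** In the first case, the coordinates of $u-\beta_I$ in $\mathcal B$ are bar-invariant and lie in $v\mathbb Z[v]$. So they vanish.

In the second case, the lowest-order terms in a sum of squares cannot cancel. Thus $u\in\mathcal L$ and $u\equiv\pm e_I$ for some $I$, and the first part applies. $\square$

**Lemma 2.6.**

1) The operator $A_{j\pm1}$ maps $\mathcal B_j$ into $\mathcal B_{j\pm1}$.

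2) For every $p$, we have $D^{\otimes p}\in\mathcal B$.

**Proof.** Let $\beta\in\mathcal B_j$, and write $\beta=\iota_j(u)$. The coordinates of $u$ occur among those of $\beta$, so $u\in\mathcal L$. Both $D$ and $\beta$ are congruent to single words. Hence so is $u$, and so is $\iota_{j\pm1}(u)=A_{j\pm1}\beta$. This last vector is bar-invariant, because $A_{j\pm1}$ is. Lemma 2.5 proves the first part.

For the second part, let $w$ be the longest element of $(S_k)^p\subset S_{kp}$. The image of $b_w$ on $V^{\otimes kp}$ is the line through $D^{\otimes p}$.

For each simple reflection $s$ of $(S_k)^p$ we have $b_w=b_sb_w/d$. By Theorem 1.1(i), every $b_z$ occurring in a product $b_wb_y$ has $sz<z$ for all these $s$. Such a $b_z$ is fixed by $b_w/([k]!)^p$. Thus the image of $b_w$ is spanned by elements of $\mathcal B$, and $D^{\otimes p}=\alpha\beta$ for some scalar $\alpha$ and some $\beta\in\mathcal B$.

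Since $D^{\otimes p}\in\mathcal L$, we have $\alpha\in\mathbb Z[v]$. Since $D^{\otimes p}$ has a coordinate equal to $1$, we also have $\alpha^{-1}\in\mathbb Z[v]$. So $\alpha=\pm1$, and reduction modulo $v$ gives $\alpha=1$. $\square$

Define nested cups by $C_0=1$ and $C_n=\iota_{n-1}(C_{n-1})$. By (2.2),

$$C_n=\sum_{I=i_1\cdots i_n}v^{\sum_p(k-i_p)}\;e_I\otimes f_{i_n}\otimes\cdots\otimes f_{i_1}\in V^{\otimes nk}. \tag{2.4}$$

By Lemma 2.4, we get $C_n$ from $C_{n-1}\otimes D$ by moving $D$ to the left with operators $A_j$. By induction, $C_n=MD^{\otimes n}$ for a bar-invariant element $M\in\mathcal H_{nk}$. Also $C_n$ is congruent to a single word, so $C_n\in\mathcal B$.

Let $\mathcal H_n$ act on the first $n$ factors, and put

$$u_x=b_xC_n\qquad(x\in S_n).$$

**Lemma 2.7.** If $r(x)>k$, then $u_x=0$. The vectors $u_x$ with $r(x)\le k$ are distinct elements of $\mathcal B$. If $r(x),r(y)\le k$, then $u_x\otimes u_y$ and $u_x\otimes D^{\otimes n}$ also lie in $\mathcal B$.

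**Proof.** By Theorem 1.3(iii), only the $E_\lambda$ with at most $k$ rows occur in $V^{\otimes n}$. The first statement now follows from Theorem 1.1(iii).

Suppose $r(x),r(y)\le k$. The $f_i$ are mutually orthogonal, and $\phi=(f_i,f_i)\in1+v\mathbb Z[v]$ does not depend on $i$. By (2.4) and Theorem 1.3(iii),

$$(u_x,u_y)=\phi^n\sum_\lambda s_\lambda(1,v^2,\dots,v^{2k-2})\;\chi_\lambda(b_{x^{-1}}b_y).$$

For $\lambda$ with at most $k$ rows, the Schur polynomial here lies in $v^{2a(\lambda)}(1+v\mathbb Z[v])$. Inverting a permutation exchanges $P$ and $Q$. So by Theorem 1.1(iv), $v^{2a(\lambda)}\chi_\lambda(b_{x^{-1}}b_y)$ lies in $\mathbb Z[v]$. Its constant term is $1$ if $x=y$ has shape $\lambda$, and is $0$ otherwise. Therefore

$$(u_x,u_y)\in\delta_{xy}+v\mathbb Z[v].$$

It follows that the $u_x$ are distinct, and Lemma 2.5 puts them in $\pm\mathcal B$. The sign is positive, because $C_n\in\mathcal B$ and $b_x$ acts on $\mathcal B$ with coefficients in $\mathbb N[v,v^{-1}]$.

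Finally,

$$u_x\otimes u_y=(b_xM\otimes b_yM)D^{\otimes2n},\qquad u_x\otimes D^{\otimes n}=(b_xM\otimes1)D^{\otimes 2n}.$$

These vectors are bar-invariant by Lemma 2.6, and each is congruent to a single word. Lemma 2.5 finishes the proof. $\square$

## 2.5 Proof of Theorem 2.1

By Theorem 1.1(iii), $h_{x,y,z}=0$ unless $r(x),r(y)\le k$. We assume these inequalities. Put $m=2nk$, and on $V^{\otimes m}$ define

$$\Theta_j=A_{m-k}\cdots A_{j+1}A_j .$$

The operator $A_j$ produces a copy of $D$ after the first $j$ factors. By Lemma 2.4, the remaining operators move that copy to the right end. By Corollary 2.3 and Lemma 2.6(1), the matrix of $\Theta_j$ in $\mathcal B$ has entries in $[k]\mathcal P_k$.

Let $j_p=n+(n-p)(k-1)$ for $1\le p\le n$, and put

$$\Theta=\Theta_{j_n}\cdots\Theta_{j_2}\Theta_{j_1}.$$

The matrix of $\Theta$ in $\mathcal B$ has entries in $[k]^n\mathcal P_k$.

Take a word $L=l_1\cdots l_n$ and a vector $\xi\in V^{\otimes n(k-1)}$. By (2.4),

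$$u_x\otimes e_L\otimes\xi=\sum_Iv^{\sum_p(k-i_p)}\;b_xe_I\otimes f_{i_n}\otimes\cdots\otimes f_{i_1}\otimes e_{l_1}\otimes\cdots\otimes e_{l_n}\otimes\xi .$$

By (2.3), $\Theta_{j_1}$ replaces $f_{i_1}\otimes e_{l_1}$ with the scalar $\delta_{i_1l_1}v^{i_1-k}$ and puts $D$ at the right end. Now $f_{i_2}$ and $e_{l_2}$ are adjacent, and $\Theta_{j_2}$ does the same to them. After $n$ steps only $I=L$ survives, and the powers of $v$ cancel. Thus

$$\Theta(u_x\otimes e_L\otimes\xi)=b_xe_L\otimes\xi\otimes D^{\otimes n}.$$

By linearity,

$$\Theta(u_x\otimes u_y)=b_xu_y\otimes D^{\otimes n}=\sum_{r(z)\le k}h_{x,y,z}\;u_z\otimes D^{\otimes n}.$$

By Lemma 2.7, the vector $u_x\otimes u_y$ lies in $\mathcal B$, and the $u_z\otimes D^{\otimes n}$ are distinct elements of $\mathcal B$. So $h_{x,y,z}$ is a matrix entry of $\Theta$, and it lies in $[k]^n\mathcal P_k$. $\square$

A character value $\chi_\lambda(b_x)$ is a sum of structure constants. Its coefficients in $v$ are nonnegative and unimodal [Ha]. Theorems 1.1(iii) and 2.1 give the following further property.

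**Corollary 2.8.** Let $\lambda$ have at most $k$ rows. For any permutations $x_1,\dots,x_p$, the polynomial $\chi_\lambda(b_{x_1}\cdots b_{x_p})$ is either identically zero or strictly positive for every real $d>t_k$.

# Chapter 3. Dual Basis Coefficients for $\mathcal U_q(\mathfrak{sl}(N,\mathbb C))$

Let $n,N\ge2$ and $\dim V=N$. The centralizer algebra $\mathcal H_n^{(N)}$ is the image of $\mathcal H_n$ in $\operatorname{End}(V^{\otimes n})$. By Theorems 1.1(iii) and 1.3(iii), it has the basis $\{b_x: r(x)\le N\}$.

Let $\Lambda$ be the set of partitions of $n$ with at most $N$ rows. The Markov trace is obtained by taking $y_i=v^{N+1-2i}$ in Theorem 1.3(iii). By the hook content formula it is

$$\operatorname{Tr}_N=\sum_{\lambda\in\Lambda}\frac{R_\lambda}{H_\lambda}\,\chi_\lambda,\qquad R_\lambda=\prod_{\square\in\lambda}[N+c(\square)].$$

For $N=2$ this is the trace that closes a Temperley–Lieb diagram and gives each loop the value $d$.

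Put $\langle g,h\rangle=\operatorname{Tr}_N(g^*h)$. Define the dual basis by $\langle\hat b_x,b_y\rangle=\delta_{xy}$, and expand it as

$$\hat b_x=\sum_{r(y)\le N}W(x,y)\,b_y. \tag{3.1}$$

The matrix $W$ is the inverse of the Gram matrix, whose entries are polynomials in $d$. At any number $d$ where $W$ has no pole, the Gram matrix is therefore invertible and (3.1) gives the dual basis.

**Theorem 3.1.** For $r(x),r(y)\le N$,

$$W(x,y)=(-1)^{\ell(x)+\ell(y)}\sum_{\lambda\in\Lambda}\frac{\chi_{\lambda'}\big(b_{xw_0}\,b_{w_0y^{-1}}\big)}{H_\lambda R_\lambda}.$$

**Theorem 3.2.** Let $d$ be real with $|d|>2\cos\frac{\pi}{n+N-1}$. Then the dual basis exists, and every $b_y$ occurs with nonzero coefficient in every $\hat b_x$. The sign of $W(x,y)$ is $(-1)^{\ell(x)+\ell(y)}$ for positive $d$, and $(-1)^{n(N-1)}$ for negative $d$. Every $W(x,y)$ has a simple pole at $d=2\cos\frac{\pi}{n+N-1}$.

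For $N=2$, the nonvanishing is the theorem of Brannan and Collins, with the same real range. Theorem 3.1 is an analogue of the character formula for the unitary Weingarten function [CS]. Unlike the terms of that formula, its terms all have one sign.

In Section 3.1 we find the dual basis for $\tau$. In Section 3.2 we pass to the Markov trace and prove both theorems.

## 3.1 The Standard Trace

The following consequence of Kazhdan–Lusztig inversion is known; see [L2, Chapter 11] and [Vi].

**Lemma 3.3.** The elements

$$b^x=(-1)^{\ell(xw_0)}\,b_{xw_0}^\dagger\,T_{w_0}$$

satisfy $\tau\big((b^x)^*b_z\big)=\delta_{xz}$.

**Proof.** Let $u=yw_0$. Then $w_0=u^{-1}y$, and the lengths add. Hence

$$T_u^\dagger\, T_{w_0}=(-1)^{\ell(u)}\,T_{u^{-1}}^{-1}T_{w_0}=(-1)^{\ell(u)}T_y.$$

It follows that

$$b^x=\sum_y(-1)^{\ell(x)+\ell(y)}p_{yw_0,xw_0}T_y .$$

The $T_y$ are orthonormal for $\tau$, so Theorem 1.1(ii) gives the result. $\square$

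## 3.2 Proofs of Theorems

### 3.2.1 Proof of Theorem 3.1

Put

$$\epsilon=\sum_{\lambda\in\Lambda}\epsilon_\lambda,\qquad Z=\sum_{\lambda\in\Lambda}\frac{\epsilon_\lambda}{v^{c(\lambda)}R_\lambda}.$$

By Theorem 1.2, $\operatorname{Tr}_N(Zh)=\tau(\epsilon h)$ for all $h\in\mathcal H_n$.

Let $r(x)\le N$. By Lemma 3.3, $b^x$ is $\tau$-orthogonal to every $b_z$ with $r(z)>N$. These elements span $(1-\epsilon)\mathcal H_n$, so $\epsilon b^x=b^x$. Consequently

$$\langle Zb^x,b_y\rangle=\tau\big((b^x)^*b_y\big)=\delta_{xy},$$

and $\hat b_x$ is the image of $Zb^x$. Pairing (3.1) with $\hat b_y$ gives

$$W(x,y)=\langle\hat b_y,\hat b_x\rangle=\sum_{\lambda\in\Lambda}\frac{\chi_\lambda\big(b^x(b^y)^*\big)}{v^{2c(\lambda)}H_\lambda R_\lambda}.$$

Since $T_{w_0}^2$ is central,

$$b^x(b^y)^*=(-1)^{\ell(x)+\ell(y)}\;T_{w_0}^2\,\big(b_{xw_0}b_{w_0y^{-1}}\big)^\dagger .$$

By Theorem 1.2, the factor $T_{w_0}^2$ cancels $v^{2c(\lambda)}$, and $\dagger$ changes $\chi_\lambda$ into $\chi_{\lambda'}$. $\square$

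For example, if $n=3$ then

$$W(s_1,s_2)=\frac{[2]^3}{[3][N][N+1][N+2]}+\frac{1}{[3][N-1][N][N+1]}.$$

For $N=2$ this equals $2/([3][4])$.

### 3.2.2 Proof of Theorem 3.2

Suppose first that $d>t_{n+N-1}$. Every hook length is at most $n$, and $1\le N+c(\square)\le n+N-1$ for the boxes of $\lambda\in\Lambda$. So all the denominators in Theorem 3.1 are positive, and the dual basis exists.

Since $N\ge2$, we have $t_{n+N-1}>t_n$. By Corollary 2.8 with $k=n$, all the numerators are nonnegative.

For $\lambda=(n)$ the numerator is $\rho(xw_0)\,\rho(w_0y^{-1})$, where

$$\rho(u)=\chi_{(1^n)}(b_u)=\sum_{u'\le u}p_{u',u}\,v^{-\ell(u')}.$$

The lowest term of $\rho(u)$ is $v^{-\ell(u)}$, so $\rho(u)$ is not identically zero. By Corollary 2.8 it is strictly positive for $d>t_n$. Hence

$$(-1)^{\ell(x)+\ell(y)}W(x,y)\ \ge\ \frac{\rho(xw_0)\,\rho(w_0y^{-1})}{[n]!\,[N][N+1]\cdots[N+n-1]}\ >\ 0 .$$

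Now replace $d$ by $-d$. By Theorem 1.1(i) and (iii), each numerator is multiplied by $(-1)^{\ell(x)+\ell(y)}$. The quantum integer $[j]$ is multiplied by $(-1)^{j-1}$. Moreover

$$\sum_{\square\in\lambda}(\operatorname{hook}(\square)-1)=a(\lambda)+a(\lambda'),\qquad c(\lambda)=a(\lambda')-a(\lambda).$$

Thus each denominator is multiplied by $(-1)^{n(N-1)}$. This proves the statement for negative $d$.

Finally, at $d=t_{n+N-1}$ the only vanishing factor in any denominator is $[n+N-1]$. It occurs once, in the term $\lambda=(n)$. The numerator of that term is positive there, because $t_{n+N-1}>t_n$. So $W(x,y)$ has a simple pole. $\square$

The clasp of weight $(n)$ is $\hat b_e/W(e,e)$, where $e$ is the identity permutation. For $x=e$ only $\lambda=(n)$ contributes to Theorem 3.1, and we recover Baine's formula [Ba]: the coefficient of $b_y$ in the clasp is

$$(-1)^{\ell(y)}\,\frac{\rho(w_0y^{-1})}{[n]!}.$$

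The positivity and parity of $\rho$ give a larger range in this case.

**Corollary 3.4.** For every $N$ and every real $|d|>2\cos\frac{\pi}{n}$, each basis element of $\mathcal H_n^{(N)}$ occurs in the clasp of weight $(n)$.

# Chapter 4. Symmetric and Exterior Powers

Let $J$ be a set of simple reflections. Let $F_J$ be the central idempotent of the corresponding parabolic subalgebra for the representation in which every $b_s$, $s\in J$, acts by zero. It is a tensor product of clasps, and its image in $V^{\otimes n}$ is a tensor product of quantum symmetric powers. For two such sets $J$ and $K$, the space $F_J\mathcal H_n^{(N)}F_K$ consists of the intertwiners between two such products.

Let $X$ be the set of $x$ with $r(x)\le N$ such that $sx>x$ for $s\in J$ and $xs>x$ for $s\in K$. The elements $F_Jb_xF_K$ are the clasped Kazhdan–Lusztig elements; for $J=K$ see [GPA].

**Proposition 4.1.** The elements $F_Jb_xF_K$, $x\in X$, form a basis of $F_J\mathcal H_n^{(N)}F_K$. Its inverse Gram matrix is $(W(x,y))_{x,y\in X}$. Thus Theorem 3.2 holds for this basis as well.

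**Proof.** If $sx<x$ for some $s\in J$, then $b_x=b_sb_x/d$ and $F_Jb_x=0$. The same holds on the right. So the listed elements span.

Let $x\in X$ and $s\in J$. For every $y$,

$$\langle b_s\hat b_x,b_y\rangle=\langle\hat b_x,b_sb_y\rangle=h_{s,y,x}=0,$$

since $sx>x$. Hence $b_s\hat b_x=0$ for all $s\in J$, and $F_J\hat b_x=\hat b_x$. In the same way $\hat b_xF_K=\hat b_x$.

It follows that $\langle\hat b_x,F_Jb_yF_K\rangle=\delta_{xy}$ for $x,y\in X$. This proves independence and identifies the dual basis. Multiplying (3.1) by $F_J$ on the left and $F_K$ on the right gives its coefficients. $\square$

The statement does not extend to exterior powers. Let $N\ge4$. The centralizer of $\Lambda^2V\otimes V\otimes V$ is $b_1\mathcal H_4b_1$. Its Kazhdan–Lusztig basis consists of the $b_x$ with $s_1x<x$ and $xs_1<x$, and so contains $b_{w_0}$. The highest weight is $(3,1)$, and the clasp is

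$$F=\epsilon_{(3,1)}\,b_1/d.$$

**Proposition 4.2.** The coefficient of $b_{w_0}$ in $F$ is identically zero.

**Proof.** The element $T_{w_0}$ occurs in no other $b_x$. So the coefficient is $\tau(FT_{w_0})$, which is a multiple of $\chi_{(3,1)}(b_1T_{w_0})$. Using $b_1^2=d\,b_1$ and $b_1T_{w_0}=T_{w_0}b_3$, we get

$$d\,\chi_{(3,1)}(b_1T_{w_0})=\chi_{(3,1)}(b_1T_{w_0}b_1)=\chi_{(3,1)}(T_{w_0}b_3b_1).$$

The module $E_{(3,1)}$ comes from the cell $\{s_1,\,s_2s_1,\,s_3s_2s_1\}$. No element of this cell has both $s_1$ and $s_3$ as left descents. By Theorem 1.1(i), $b_3b_1=b_1b_3$ acts on it by zero. $\square$

The reduction in Chapter 2 uses tensor space, so it is special to the symmetric group. We do not know whether, for every finite irreducible Coxeter group with Coxeter number $h$, all nonzero structure constants are positive for $d>2\cos(\pi/h)$.

# Bibliography

[Ba] J. Baine, *On the coefficients in the Jones–Wenzl idempotent*, arXiv:2406.06333.

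[BC] M. Brannan and B. Collins, *Dual bases in Temperley–Lieb algebras, quantum groups, and a question of Jones*, Quantum Topol. 9 (2018); arXiv:1608.03885.

[CS] B. Collins and P. Śniady, *Integration with respect to the Haar measure on unitary, orthogonal and symplectic group*, Comm. Math. Phys. 264 (2006).

[De] V. Deodhar, *On some geometric aspects of Bruhat orderings II*, J. Algebra 111 (1987).

[EW] B. Elias and G. Williamson, *Relative hard Lefschetz for Soergel bimodules*, J. Eur. Math. Soc. 23 (2021).

[FG] C. K. Fan and R. M. Green, *Monomials and Temperley–Lieb algebras*, J. Algebra 190 (1997).

[FK] I. Frenkel and M. Khovanov, *Canonical bases in tensor products and graphical calculus for $U_q(\mathfrak{sl}_2)$*, Duke Math. J. 87 (1997).

[Ge] M. Geck, *Kazhdan–Lusztig cells and the Murphy basis*, Proc. London Math. Soc. 93 (2006).

[GP] M. Geck and G. Pfeiffer, *Characters of Finite Coxeter Groups and Iwahori–Hecke Algebras*, Oxford University Press, 2000.

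[GPA] J. Guilhot and L. Poulain d'Andecy, *Kazhdan–Lusztig bases of parabolic Hecke algebras and applications to Schur–Weyl duality*, arXiv:2602.20861.

[Ha] M. Haiman, *Hecke algebra characters and immanant conjectures*, J. Amer. Math. Soc. 6 (1993).

[Ji] M. Jimbo, *A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang–Baxter equation*, Lett. Math. Phys. 11 (1986).

[J1] V. Jones, *Index for subfactors*, Invent. Math. 72 (1983).

[J2] V. Jones, *Hecke algebra representations of braid groups and link polynomials*, Ann. of Math. 126 (1987).

[KL1] D. Kazhdan and G. Lusztig, *Representations of Coxeter groups and Hecke algebras*, Invent. Math. 53 (1979).

[KL2] D. Kazhdan and G. Lusztig, *Schubert varieties and Poincaré duality*, Proc. Sympos. Pure Math. 36 (1980).

[KK] M. Khovanov and G. Kuperberg, *Web bases for $\mathfrak{sl}(3)$ are not dual canonical*, Pacific J. Math. 188 (1999).

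[Ki] D. Kim, *Graphical Calculus on Representations of Quantum Lie Algebras*, Ph.D. thesis, University of California, Davis, 2003.

[Ku] G. Kuperberg, *Spiders for rank 2 Lie algebras*, Comm. Math. Phys. 180 (1996).

[L1] G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993.

[L2] G. Lusztig, *Hecke Algebras with Unequal Parameters*, CRM Monograph Series 18, 2003.

[Mo] S. Morrison, *A formula for the Jones–Wenzl projections*, arXiv:1503.00384.

[MOY] H. Murakami, T. Ohtsuki and S. Yamada, *Homfly polynomial via an invariant of colored plane graphs*, Enseign. Math. 44 (1998).

[Oc] A. Ocneanu, *The classification of subgroups of quantum $SU(N)$*, Contemp. Math. 294 (2002).

[So] W. Soergel, *Kazhdan–Lusztig polynomials and a combinatoric for tilting modules*, Represent. Theory 1 (1997).

[Vi] R. Virk, *A remark on some bases in the Hecke algebra*, arXiv:1012.1924.

[W1] H. Wenzl, *On sequences of projections*, C. R. Math. Rep. Acad. Sci. Canada 9 (1987).

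[W2] H. Wenzl, *Hecke algebras of type $A_n$ and subfactors*, Invent. Math. 92 (1988).
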